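\documentclass[preprint,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\recap}[2]{\medskip\noindent\textbf{Lemma \ref{#2}} (#1)\textbf{.}}

\begin{document}
\begin{frontmatter}
\title{The Polarisation Number of Matrix Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to one unit, how many $n\times n$ matrices are needed for the polarisations of their invariants to separate the closed conjugation orbits of arbitrarily long tuples. Weyl's theorem gives $n^2$, and degree bounds cannot give fewer than $n$. We prove that $\lfloor 2\log_2 n\rfloor+1$ matrices suffice in every characteristic, and that $2\lfloor\log_2 n\rfloor+1$ are necessary outside characteristic two. The proof rests on a sharp inequality: a nonzero noncommutative series which vanishes on every subspace of letters of dimension less than $r$ has Hankel rank at least $2^r$. It also follows that a space of matrices is triangularisable as soon as its subspaces of logarithmic dimension are. Finally, we obtain the exponential bound conjectured by Bogdanov and Wee for the matrix identities of Capelli type, in any degree.
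\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Linear combinations of letters}
Take an object which depends on many noncommuting letters, and look at it only through a few linear combinations of those letters. How much of it can still be seen? This question comes up in at least two fields.
\begin{itemize}
\item In \emph{Invariant Theory}, the invariants of many vectors are obtained from those of a few vectors by \emph{polarisation}, that is, by evaluating them on generic linear combinations. Weyl \cite{Weyl} proved that in characteristic zero the invariants of $\dim W$ copies of a representation $W$ generate all the others in this way. Draisma, Kemper and Wehlau \cite{DKW} proved that in any characteristic these polarisations still separate whatever invariants can separate.
\item In \emph{Algebraic Complexity}, noncommutative polynomials are tested for zero by evaluating them on matrices, and the test fails on the polynomial identities of those matrices. Bogdanov and Wee \cite{BW} conjectured that an identity of $n\times n$ matrices requires an algebraic branching program of size $2^n$. The most elementary identities, those of Capelli type, vanish merely because their arguments are linear combinations of a few matrices.
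\end{itemize}
Our main concern is the first setting, for tuples of matrices under simultaneous conjugation. We treat it by proving a lower bound in the second.

\subsection{Other motivations}
The same question is present in two neighbouring subjects.
\begin{itemize}
\item \emph{Simultaneous triangularisation.} A linear space of nilpotent matrices need not be triangularisable \cite{MOR,RR}. One may then ask for the least dimension of subspaces on which triangularisability can be tested.
\item \emph{Weighted automata.} A weighted automaton \cite{BR} assigns a matrix to each letter, hence also to each linear combination of letters. One may ask how many such combinations are needed to write a word which distinguishes two inequivalent automata.
\end{itemize}

\subsection{The problem}\label{sec:problem}
Throughout the paper $K$ is an algebraically closed field, $M_n$ is the algebra of $n\times n$ matrices over $K$, and logarithms are in base two. Let $R_{n,m}$ be the ring of polynomial functions on $M_n^m$ which are invariant under simultaneous conjugation. For $A=(A_1,\dots,A_m)$ and $c\in K^{r\times m}$, write $cA$ for the $r$-tuple $(\sum_j c_{ij}A_j)_{i\le r}$. The \emph{polarisations} of $\varphi\in R_{n,r}$ are the coefficients of $\varphi(cA)$, seen as a polynomial in $c$. They belong to $R_{n,m}$.

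We call \emph{polarisation number}, and write $\sigma(n)$, the least $r$ with the following property: for every $m$, any two tuples separated by $R_{n,m}$ are separated by a polarisation of an element of $R_{n,r}$. Since $K$ is infinite, this last condition on $A$ and $B$ means that $\varphi(cA)\neq\varphi(cB)$ for some $\varphi\in R_{n,r}$ and some $c$. The problem is to determine $\sigma(n)$.

\subsection{Our contributions}
Everything follows from one principle:
\begin{quote}
An object which cannot be seen with fewer than $r$ combinations of letters needs at least $2^r$ states.
\end{quote}
More precisely, we prove the following.
\begin{itemize}
\item The principle holds for polynomials in a sequence of vectors and for noncommutative series (Theorems~\ref{thm:poly} and~\ref{thm:series}), and the bound $2^r$ is attained.
\item Outside characteristic two,
\[
2\lfloor\log n\rfloor+1\ \le\ \sigma(n)\ \le\ \lfloor2\log n\rfloor+1,
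\]
and the upper bound holds in every characteristic (Theorem~\ref{thm:pol}). In particular $\sigma(2^q)=2q+1$ outside characteristic two.
\item A space of $n\times n$ matrices is triangularisable if any $\lfloor2\log n\rfloor+1$ of its elements are (Theorem~\ref{thm:tri}).
\item Every nonzero element of the ideal of $r\times r$ minors needs $2^r$ nodes in a branching program which reads the matrix column by column (Theorem~\ref{thm:minors}). Every identity of $M_n$ of Capelli type needs $2^{n+1}$ nodes (Theorem~\ref{thm:BW}).
\end{itemize}
Two things are not settled. Our bounds on $\sigma(n)$ differ by one when $2^{q+1/2}<n<2^{q+1}$. Also, we do not prove the conjecture of Bogdanov and Wee for arbitrary identities.

\subsection{Directly related works}
The theorems of Weyl and of Draisma, Kemper and Wehlau give $\sigma(n)\le n^2$. In characteristic zero, an invariant of degree $d$ is a combination of polarisations of invariants of $d$ matrices. Hence the separating degree bound of Derksen and Makam \cite{DM}, which builds on Shitov \cite{Shitov}, gives $\sigma(n)=O(n\log n)$. This route cannot go below $n$, because degree $n$ is needed already for one matrix. We know of no earlier sublinear bound.

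Domokos \cite{Domokos} studied the variant in which one selects some of the vectors instead of combining them. For matrices this variant needs at least $n$ of them (Example~\ref{ex:cycle}). Losik, Michor and Popov \cite{LMP} and Kraft and Wallach \cite{KW} studied when the polarisations of the invariants of a single copy define the null cone.

On the side of complexity, our measure of size is Nisan's rank of coefficient matrices \cite{Nisan}. Arvind, Mukhopadhyay and Raja \cite{AMR} proved that matrix identities have exponentially many monomials. Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW} proved read-once lower bounds for all the multiples of certain polynomials. Andrews and Forbes \cite{AF} proved hardness results for whole determinantal ideals, by degenerating a polynomial with both row and column operations. Column operations are not available to us, as they do not preserve the read-once structure.

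The use of Borel's fixed point theorem to normalise an object of low complexity is well established in the study of border rank, see e.g.\ \cite{LM,BB}. Our examples are the classical exterior and Clifford algebras. The new step is the two-sided peeling of Section~\ref{sec:highest}, and its use for polarisation.

\subsection{Plan of the paper}
Section~\ref{sec:objects} defines rank and height. Section~\ref{sec:highest} introduces the normal form on which the two can be compared, and Section~\ref{sec:bound} proves the rank bound. Section~\ref{sec:pol} is about the polarisation number. Section~\ref{sec:interp} interprets the bound for spaces of matrices and for branching programs.

\section{The objects}\label{sec:objects}

\subsection{Polynomials}
Let $x=(x_{i,p})$ be a $k\times N$ matrix of commuting variables, with columns $v_1,\dots,v_N$. We allow $N=0$.

\begin{definition}
Let $P\in K[x]$ be nonzero. For $0\le p\le N$, the \emph{rank of $P$ at $p$}, written $\rk_pP$, is the least number of terms in an expression
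\[
P=\sum_j P_j(v_1,\dots,v_p)\,Q_j(v_{p+1},\dots,v_N).
\]
The \emph{height} $h(P)$ is the least rank of a matrix in $K^{k\times N}$ at which $P$ does not vanish.
\end{definition}

Equivalently, $\rk_pP$ is the rank of the \emph{coefficient matrix at $p$}. Its rows are indexed by the monomials $a$ in the first $p$ columns, its columns by the monomials $a'$ in the other ones, and its entry at $(a,a')$ is the coefficient of $aa'$ in $P$.

\subsection{Series}
Let $V$ be a finite-dimensional vector space, whose elements we call \emph{letters}, and let $T(V)=\bigoplus_{d\ge0} V^{\otimes d}$ be its tensor algebra. A \emph{word} is a product of letters, and a \emph{series} on $V$ is a linear form on $T(V)$.

\begin{definition}
Let $f$ be a nonzero series on $V$. Its \emph{(Hankel) rank} $\rk f$ is the rank of the bilinear form $(u,u')\mapsto f(uu')$ on $T(V)$. Its \emph{height} $h(f)$ is the least dimension of a subspace $U\subseteq V$ such that $f$ does not vanish on $T(U)$.
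\end{definition}

The rank of $f$ is also the least number of states of a weighted automaton computing it \cite{BR}.

\begin{example}\label{ex:det}
The $r\times r$ determinant has height $r$. By Laplace expansion its rank at $p$ is $\binom rp$, so its ranks add up to $2^r$. It is also a series on $K^r$, concentrated in degree $r$. As such it has height $r$ and rank $2^r$, the dimension of the exterior algebra.
\end{example}

\begin{example}\label{ex:cycle}
Linear combinations are essential. Consider the matrix units $E_{1,2},E_{2,3},\dots,E_{n,1}$, with $n\ge2$. Their product has trace $1$, while any $n-1$ of them generate a nilpotent algebra. So no proper subtuple is separated from zero by invariants. Yet a single combination, their sum, is invertible.
\end{example}

\section{Highest polynomials}\label{sec:highest}

\subsection{Intuitions}

\subsubsection{Weights}
The \emph{weight} $\wt(a)\in\mathbb N^k$ of a monomial $a$ lists its degrees in the $k$ rows of $x$. Suppose that all the monomials of $P$ have the same weight. Then a left part of a monomial can only be completed by a right part of the complementary weight. Left parts of different weights therefore contribute independently to the rank, and we look for $2^r$ of them.

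\subsubsection{One binary choice per row}
Suppose that the last row occurring in $P$ is row $r$. We can remove columns from the left, taking a coefficient each time, until row $r$ disappears. We can also do so from the right. In the first case the left part contains every occurrence of row $r$, and in the second case it contains none. If the same choice can then be made for row $r-1$, and so on, we get $2^r$ weights.

The danger is that several rows disappear together. For instance, in $x_{1,1}x_{2,2}\cdots x_{r,r}$, removing row $r$ from the left removes everything. But this polynomial has height $1$: the number of rows that it mentions is an artefact of the basis. We need a normal form in which this number equals the height, and which survives the removal of a column.

\subsection{Formalisation}
Let $B\subseteq\GL_k$ be the group of invertible lower triangular matrices.

\begin{definition}
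A nonzero polynomial $P\in K[x]$ is \emph{highest} if for every $b\in B$ there is a scalar $\chi(b)$ such that $P(bx)=\chi(b)P(x)$.
\end{definition}

The scalar $\chi(b)$ is necessarily nonzero. Taking $b$ diagonal shows that all the monomials of a highest polynomial have the same weight $\lambda$, which we call its weight. Its \emph{last row} $\ell(P)$ is the largest $i$ such that $\lambda_i>0$, or $0$ if $P$ is constant. The next three lemmas are proved in \ref{app:highest}.

\begin{lemma}[Degeneration]\label{lem:degen}
For every nonzero $P\in K[x]$ there is a highest $Q\in K[x]$ such that $h(Q)\ge h(P)$ and $\rk_pQ\le\rk_pP$ for all $p$.
\end{lemma}

\begin{lemma}[Last row]\label{lem:lastrow}
If $P$ is highest then $h(P)=\ell(P)$.
\end{lemma}

\begin{lemma}[Peeling]\label{lem:peel}
Let $P$ be highest, with $\ell(P)=r\ge1$. There are $q\le N$ and a monomial $a$ in $v_1,\dots,v_q$ such that the coefficient of $a$ in $P$, as a polynomial in $v_{q+1},\dots,v_N$, is highest with last row $r-1$. The same holds with the order of the columns reversed.
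\end{lemma}

\subsection{Example: Peeling a determinant}
Let $P=x_{1,1}x_{2,2}-x_{2,1}x_{1,2}$, which is highest with last row $2$. Peeling from the left removes $x_{2,1}$ and leaves $-x_{1,2}$. Peeling from the right removes $x_{2,2}$ and leaves $x_{1,1}$. In each case the remaining variable can go to either side. The resulting left parts are $x_{2,1}x_{1,2}$, $x_{2,1}$, $x_{1,1}$ and $1$, which have four different weights.

\section{The rank bound}\label{sec:bound}

\subsection{Statements}
\begin{theorem}[Rank bound for polynomials]\label{thm:poly}
For every nonzero $P\in K[x]$,
\[
\sum_{p=0}^N\rk_pP\ \ge\ 2^{h(P)}.
\]
\end{theorem}

\begin{theorem}[Rank bound for series]\label{thm:series}
For every nonzero series $f$ we have $\rk f\ge2^{h(f)}$.
\end{theorem}

By Example~\ref{ex:det}, both bounds are attained for every height. Neither depends on the degree or on the number of letters.

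\subsection{Prerequisites to the proofs}
A \emph{splitting} of $P$ is a triple $(p,a,a')$, where $a$ is a monomial in the first $p$ columns, $a'$ is a monomial in the other ones, and $aa'$ occurs in $P$. The weight of the splitting is $\wt(a)$. The next two lemmas are proved in \ref{app:bound}.

\begin{lemma}[Splittings]\label{lem:split}
A highest polynomial with last row $r$ has $2^r$ splittings of pairwise distinct weights.
\end{lemma}

\begin{lemma}[Lowest component]\label{lem:lowest}
Let $f$ be a nonzero series on $K^k$, and let $N$ be the least degree in which it does not vanish. Let $P$ be the multilinear polynomial $P(v_1,\dots,v_N)=f(v_1\cdots v_N)$. Then $h(P)\ge h(f)$ and $\sum_p\rk_pP\le\rk f$.
\end{lemma}

\subsection{The proofs}
\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:degen} we may assume that $P$ is highest, say of weight $\lambda$. By Lemmas~\ref{lem:lastrow} and~\ref{lem:split}, it has $2^{h(P)}$ splittings $(p_j,a_j,a'_j)$ of distinct weights. If $i\neq j$ and $p_i=p_j$, then
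\[
\wt(a_ia'_j)=\lambda+\wt(a_i)-\wt(a_j)\neq\lambda,
\]
so $a_ia'_j$ does not occur in $P$. Hence the splittings with $p_j=p$ select an invertible diagonal submatrix of the coefficient matrix at $p$. Their number is at most $\rk_pP$, and we conclude by summing over $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Choose a basis of $V$ and take $P$ as in Lemma~\ref{lem:lowest}. Then $\rk f\ge\sum_p\rk_pP\ge2^{h(P)}\ge2^{h(f)}$.
\end{proof}

\section{Polarisation}\label{sec:pol}

A tuple $A\in M_n^m$ makes $K^n$ into a module over $T(K^m)$, where the $j$th basis vector acts by $A_j$. We write $[A]$ for its class in the Grothendieck group of finite-dimensional modules, which is the free abelian group on the simple ones. We use two classical facts, valid in every characteristic.
\begin{description}
\item[F1] Two tuples $A,A'\in M_n^m$ are separated by $R_{n,m}$ if and only if $[A]\neq[A']$. Indeed, the closed orbit in the closure of the orbit of $A$ is that of its semisimplification \cite{Artin}, and invariants separate closed orbits \cite{GIT}.
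\item[F2] If $S_1,\dots,S_t$ are pairwise non-isomorphic finite-dimensional simple modules over a $K$-algebra, then the map from the algebra to $\prod_j\End_K(S_j)$ is onto (the theorem of Burnside, Frobenius and Schur \cite{CR}).
\end{description}

\begin{theorem}[Polarisation number]\label{thm:pol}
For every $n\ge1$ we have $\sigma(n)\le\lfloor2\log n\rfloor+1$. If the characteristic is not two, then also $\sigma(n)\ge2\lfloor\log n\rfloor+1$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $r=\lfloor2\log n\rfloor+1=\lfloor\log(2n^2)\rfloor$, and let $A,A'\in M_n^m$ be separated by $R_{n,m}$. By F1 we can write
\[
[A]-[A']=g\sum_{j=1}^t d_j[S_j],
\]
where $t\ge1$, the $S_j$ are pairwise non-isomorphic simple modules, $g$ is a positive integer, and the $d_j$ are nonzero integers with greatest common divisor $1$. Define a series on $K^m$ by
\[
f(u)=\sum_j d_j\tr_{S_j}(u).
\]
Some $d_j$ is nonzero in $K$, so $f\neq0$ by F2. Each $S_j$ is a composition factor of $A$ or of $A'$, and the form $f(uu')$ factors through $\prod_j\End_K(S_j)$. Therefore
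\[
\rk f\le\sum_j(\dim S_j)^2\le2n^2 .
\]
By Theorem~\ref{thm:series}, $h(f)\le r$. So there is a matrix $c\in K^{r\times m}$ whose rows span a subspace $U$ such that $f$ does not vanish on $T(U)$.

Let $c^*$ denote the restriction of modules along the morphism $T(K^r)\to T(K^m)$ which sends the $i$th basis vector to the $i$th row of $c$. Then
\[
[cA]-[cA']=g\sum_jd_j[c^*S_j].
\]
Suppose that this class is zero. The Grothendieck group has no torsion, so $\sum_jd_j[c^*S_j]=0$. Traces are additive along composition series, so $f$ vanishes on $T(U)$, a contradiction. Hence $[cA]\neq[cA']$, and by F1 some $\varphi\in R_{n,r}$ satisfies $\varphi(cA)\neq\varphi(cA')$.

\medskip\noindent
\emph{Lower bound.} Let $q=\lfloor\log n\rfloor$ and $m=2q+1$. The case $q=0$ is clear, since $R_{n,0}=K$. Assume $q\ge1$, choose $\iota\in K$ with $\iota^2=-1$, and consider the Pauli matrices
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
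Y=\begin{pmatrix}0&-\iota\\ \iota&0\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Let $\gamma_m=Z^{\otimes q}$, and for $1\le j\le q$ let
\[
\gamma_{2j-1}=Z^{\otimes(j-1)}\otimes X\otimes I^{\otimes(q-j)},\qquad
\gamma_{2j}=Z^{\otimes(j-1)}\otimes Y\otimes I^{\otimes(q-j)}.
\]
These are pairwise anticommuting involutions of size $2^q$. Since $XY=\iota Z$, their product $\gamma_1\cdots\gamma_m$ is $\iota^qI$. Let $A=(\gamma_j)_j$ and $A'=(-\gamma_j)_j$. As $m$ is odd, the trace of the product takes the distinct values $\pm(2\iota)^q$ on these two tuples.

Write $\gamma(u)=\sum_ju_j\gamma_j$ and $\langle u,v\rangle=\sum_ju_jv_j$, so that
\[
\gamma(u)\gamma(v)+\gamma(v)\gamma(u)=2\langle u,v\rangle I .
\]
For $c\in K^{2q\times m}$, let $v$ be the vector of signed maximal minors of $c$. It is orthogonal to every row of $c$. The polynomial $\langle v,v\rangle$ equals $1$ at $c=(I\mid0)$, so it is nonzero on a dense set of matrices $c$. For such a matrix, $\gamma(v)$ is invertible and anticommutes with each member of $cA$. It thus conjugates $cA$ to $cA'$. By density, $\varphi(cA)=\varphi(cA')$ for every $c$ and every invariant $\varphi$ of $2q$ matrices.

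Padding the $\gamma_j$ with zeros, and $\gamma(v)$ with an identity block, gives the same conclusions in size $n$. An invariant of fewer than $2q$ matrices is also an invariant of $2q$ matrices, so $\sigma(n)>2q$.
\end{proof}

\begin{remark}
The condition $\varphi(cA)\neq\varphi(cA')$ is open in $c$. So for a given pair of tuples, a generic choice of $\lfloor2\log n\rfloor+1$ linear combinations separates them. For instance, over $\mathbb C$ we have $\sigma(1024)=21$, where Weyl's theorem asks for $2^{20}$ matrices.
\end{remark}

\section{Interpretations of the rank bound}\label{sec:interp}

\subsection{Spaces of matrices}
\begin{theorem}[Triangularisation]\label{thm:tri}
Let $L\subseteq M_n$ be a linear space and let $r=\lfloor2\log n\rfloor+1$.
\begin{enumerate}
\item If any $r$ elements of $L$ are simultaneously triangularisable, then so is $L$.
\item If any $r$ elements of $L$ generate a nilpotent algebra, then so does $L$.
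\end{enumerate}
For $n\ge3$, both statements fail with $\lfloor\log(n+1)\rfloor-1$ in place of $r$.
\end{theorem}

\begin{proof}
(1) Suppose that $L$ is not triangularisable. Then the $T(L)$-module $K^n$ has a composition factor $S$ of dimension at least two. Define a series $f$ on $L$, vanishing in degrees $0$ and $1$, by
\[
f(abu)=\tr_S\big((ab-ba)u\big)\qquad(a,b\in L,\ u\in T(L)).
\]
By F2, $T(L)$ maps onto the noncommutative algebra $\End_K(S)$. So some $ab-ba$ is nonzero on $S$, and $f\neq0$ because the trace form is nondegenerate.

Consider the linear forms $u'\mapsto f(uu')$. Those with $u$ of degree at most one span a space of dimension at most $1+n^2$. Those with $u$ a word of length at least two have the form $u'\mapsto\tr_S(Cu')$ with $C\in\End_K(S)$. By Theorem~\ref{thm:series}, $2^{h(f)}\le2n^2+1$. This last number is odd and greater than one, so $2^{h(f)}\le2n^2$ and $h(f)\le r$.

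However, a subspace $U\subseteq L$ of dimension at most $r$ is triangularisable on $K^n$, hence on the subquotient $S$. Its commutators are then strictly triangular on $S$, so $f$ vanishes on $T(U)$. This is a contradiction.

(2) By (1), $L$ is triangularisable. Its elements are nilpotent, so they are strictly triangular.

For the last claim, let $s=\lfloor\log(n+1)\rfloor\ge2$. Let $v\in K^s$ act by exterior multiplication on $\Lambda^0K^s\oplus\dots\oplus\Lambda^{s-1}K^s$, where $\Lambda^sK^s$ is identified with $\Lambda^0K^s$ by the determinant. This space has dimension $2^s-1\le n$, and we pad with zeros. A product of $2s-1$ such operators takes a homogeneous element through $\Lambda^0$ and then through $s$ further steps. It is therefore zero if the vectors span fewer than $s$ dimensions. On the other hand, the product of the $s$ basis vectors fixes $\Lambda^0$. So this space of nilpotent matrices does not generate a nilpotent algebra, and hence is not triangularisable.
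\end{proof}

\subsection{Determinantal ideals}
A \emph{column-wise branching program} is a graph with layers $0,\dots,N$, whose first and last layers each have one node. The edges from layer $p-1$ to layer $p$ are labelled with arbitrary polynomials in the column $v_p$. The program computes the sum, over all paths from the first layer to the last, of the products of the labels. Any read-once oblivious program whose variable order keeps the entries of each column together gives such a program with no more nodes, after renumbering the columns.

\begin{theorem}[Minors]\label{thm:minors}
A column-wise branching program computing a nonzero element of the ideal generated by the $r\times r$ minors of $x$ has at least $2^r$ nodes.
\end{theorem}
\begin{proof}
Such an element $P$ has height at least $r$. Cutting the paths at layer $p$ shows that this layer has at least $\rk_pP$ nodes. We conclude with Theorem~\ref{thm:poly}.
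\end{proof}

\subsection{Matrix identities}
Let $F\in K\langle z_0,\dots,z_m\rangle$ be a nonzero noncommutative polynomial which becomes zero whenever the $z_i$ are replaced with linear forms in $n$ noncommuting variables. Consider
\[
G(x,y)=F(y,\,xy,\,\dots,\,x^my).
\]
When $x,y\in M_n$, the Cayley--Hamilton theorem puts every $x^iy$ in the span of $y,\dots,x^{n-1}y$. So $G$ is an identity of $M_n$, and we say that it is \emph{of Capelli type}. The basic example is obtained from the standard polynomial of degree $n+1$. In general $F$ may have any degree, and need be neither multilinear nor homogeneous.

An \emph{algebraic branching program} is an acyclic graph with a source and a sink, whose edges are labelled with affine forms in noncommuting variables. It computes the sum, over all paths from source to sink, of the ordered products of the labels.

\begin{theorem}[Identities of Capelli type]\label{thm:BW}
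An algebraic branching program computing an identity of $M_n$ of Capelli type has at least $2^{n+1}$ nodes.
\end{theorem}
\begin{proof}
We regard a noncommutative polynomial as the series which sends a word in the basis letters to its coefficient. Under the substitution $z_i=\sum_{j\le n}c_{ji}t_j$, the coefficient of $t_{j_1}\cdots t_{j_d}$ is the value of $F$ on the product of the rows $j_1,\dots,j_d$ of $c$. So the hypothesis on $F$ says that $h(F)\ge n+1$.

The words $x^iy$ form a prefix code. Hence the coefficient of $z_{i_1}\cdots z_{i_d}$ in $F$ equals that of $x^{i_1}y\cdots x^{i_d}y$ in $G$. The Hankel matrix of $F$ is thus a submatrix of that of $G$, and Theorem~\ref{thm:series} gives $\rk G\ge2^{n+1}$.

It remains to recall why the number of nodes is at least $\rk G$ \cite{Nisan}. Let $G_v$ be the polynomial computed from the node $v$ to the sink. By induction from the sink, the left quotient of $G_v$ by a letter lies in the span of all the $G_{v'}$. So this span contains the left quotients of $G$ by all words, which are the rows of its Hankel matrix.
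\end{proof}

A general identity of $M_n$ in two variables has height at most two. Theorem~\ref{thm:series} therefore applies only once the identity has been rewritten over a larger alphabet in which its height is large. We do not know how to do this in general.

\appendix

\section{Detailed proofs of the lemmas in Section~\ref{sec:highest}}\label{app:highest}

\recap{Degeneration}{lem:degen}
For every nonzero $P\in K[x]$ there is a highest $Q\in K[x]$ such that $h(Q)\ge h(P)$ and $\rk_pQ\le\rk_pP$ for all $p$.

\begin{proof}
Consider the projective space of nonzero polynomials of degree at most $\deg P$. Let $\mathcal X$ be the set of its points $[Q]$ such that
\begin{itemize}
\item $Q$ vanishes on every matrix of rank less than $h(P)$, and
\item $\rk_pQ\le\rk_pP$ for all $p$.
\end{itemize}
The first condition is linear in $Q$, and the second is the vanishing of minors of the coefficient matrices. So $\mathcal X$ is closed, and it contains $[P]$.

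A substitution $x\mapsto bx$ with $b\in B$ preserves degrees and the ranks of matrices. It acts on each column separately and is invertible, so it also preserves each $\rk_p$. Hence $B$ acts on $\mathcal X$. Borel's fixed point theorem \cite[Theorem~10.4]{Borel} states that a connected solvable linear algebraic group acting on a nonempty complete variety has a fixed point. A fixed point of $B$ in $\mathcal X$ is the required $[Q]$.
\end{proof}

\recap{Last row}{lem:lastrow}
If $P$ is highest then $h(P)=\ell(P)$.

\begin{proof}
Let $r=\ell(P)$. Only the first $r$ rows occur in $P$, so $P$ is nonzero at some matrix whose other rows are zero. Thus $h(P)\le r$, which settles the case $r=0$.

Assume $r\ge1$. Every monomial of $P$ contains a variable of row $r$, so $P$ vanishes when this row is zero. The matrices of rank less than $r$ are the products $CD$ with $C\in K^{k\times(r-1)}$ and $D\in K^{(r-1)\times N}$. Suppose first that the top square block of $C$ is invertible. Then row $r$ of $CD$ is a linear combination of the rows above it. So there is $b\in B$ such that row $r$ of $bCD$ is zero, and $\chi(b)P(CD)=P(bCD)=0$. Such matrices $C$ are dense, hence $P(CD)=0$ for all $C$ and $D$. Thus $h(P)\ge r$.
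\end{proof}

\recap{Peeling}{lem:peel}
Let $P$ be highest, with $\ell(P)=r\ge1$. There are $q\le N$ and a monomial $a$ in $v_1,\dots,v_q$ whose coefficient in $P$ is highest with last row $r-1$. The same holds with the order of the columns reversed.

\begin{proof}
We first remove one column from an arbitrary highest polynomial $P$ with $N\ge1$. Write
\[
P=\sum_{\beta\in\mathbb N^k}v_1^{\beta}\,P_\beta(x'),
\]
where $x'$ is the matrix of the remaining columns. Order the exponents lexicographically, comparing $\beta_k$ first, then $\beta_{k-1}$, and so on. Let $\alpha$ be the largest exponent with $P_\alpha\neq0$.

An element $b\in B$ replaces $x_{i,1}$ with $b_{ii}x_{i,1}$ plus a combination of the $x_{j,1}$ with $j<i$. So $(bv_1)^\beta$ is $(\prod_ib_{ii}^{\beta_i})\,v_1^\beta$ plus smaller monomials. Comparing the coefficients of $v_1^\alpha$ in $P(bx)=\chi(b)P(x)$ gives
\[
\Big(\prod_ib_{ii}^{\alpha_i}\Big)P_\alpha(bx')=\chi(b)P_\alpha(x').
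\]
Hence $P_\alpha$ is highest, and clearly $\ell(P_\alpha)\le\ell(P)$.

Take a value of $x'$ of rank $h(P_\alpha)$ at which $P_\alpha$ does not vanish. Then $P(v_1,x')$ is a nonzero polynomial in $v_1$, so it is nonzero at some vector. This shows that $h(P)\le h(P_\alpha)+1$. By Lemma~\ref{lem:lastrow}, $\ell(P_\alpha)\ge\ell(P)-1$.

Now repeat this step. The polynomial remains highest, and its last row decreases by at most one each time. When no column is left the polynomial is a nonzero constant, with last row $0$. So after some number $q$ of steps the last row is exactly $r-1$, and we take for $a$ the product of the monomials removed.

Reversing the order of the columns preserves both the property of being highest and the last row, which gives the second statement.
\end{proof}

\section{Detailed proofs of the lemmas in Section~\ref{sec:bound}}\label{app:bound}

\recap{Splittings}{lem:split}
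A highest polynomial with last row $r$ has $2^r$ splittings of pairwise distinct weights.

\begin{proof}
We proceed by induction on $r$, for all $N$ at once. If $r=0$ the polynomial is a nonzero constant, and $(0,1,1)$ is a splitting.

Let $P$ be highest, of weight $\lambda$, with last row $r\ge1$. Lemma~\ref{lem:peel} gives two highest polynomials with last row $r-1$.
\begin{itemize}
\item The polynomial $P'$ is the coefficient of a monomial $e$ in the first $q$ columns. Each splitting $(p,a,a')$ of $P'$ gives the splitting $(q+p,ea,a')$ of $P$. By the induction hypothesis we obtain $2^{r-1}$ splittings of distinct weights. Row $r$ does not occur in $P'$, so all these weights have $r$th coordinate $\lambda_r$.
\item The polynomial $P''$ is the coefficient of a monomial $e'$ in some last columns. Each splitting $(p,a,a')$ of $P''$ gives the splitting $(p,a,a'e')$ of $P$. By the induction hypothesis we obtain $2^{r-1}$ splittings of distinct weights. Row $r$ does not occur in $P''$, so all these weights have $r$th coordinate $0$.
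\end{itemize}
Since $\lambda_r>0$, the two families have no weight in common.
\end{proof}

\recap{Lowest component}{lem:lowest}
Let $f$ be a nonzero series on $K^k$, let $N$ be the least degree in which it does not vanish, and let $P(v_1,\dots,v_N)=f(v_1\cdots v_N)$. Then $h(P)\ge h(f)$ and $\sum_p\rk_pP\le\rk f$.

\begin{proof}
If $P(v_1,\dots,v_N)\neq0$, then $f$ does not vanish on $T(U)$, where $U$ is the span of $v_1,\dots,v_N$. This gives the first inequality.

Up to zero rows and columns, the coefficient matrix of $P$ at $p$ is the matrix $(f(uu'))$, where $u$ and $u'$ range over the words in the basis letters of lengths $p$ and $N-p$. For each $p$, choose sets $I_p$ and $J_p$ of such words which select an invertible submatrix of size $\rk_pP$.

Consider the matrix $(f(uu'))$ with $u\in\bigcup_pI_p$ and $u'\in\bigcup_pJ_p$. If $u\in I_p$ and $u'\in J_{p'}$ with $p<p'$, then $uu'$ has length less than $N$, so $f(uu')=0$. This matrix is therefore block triangular with invertible diagonal blocks. Its rank is $\sum_p\rk_pP$, and it is a submatrix of the Hankel matrix of $f$.
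\end{proof}

\end{document}
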